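\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\theoremstyle{definition}
\newtheorem{example}{\bf Example}
\newtheorem{remark}{Remark}
\newcommand{\ric}{\mathring{Ric}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The area estimate for critical metrics]{A short proof of the area estimate for critical metrics of the volume functional on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp bound of Batista, Di\'ogenes, Ranieri and Ribeiro for the boundary area of a three-dimensional Miao-Tam critical metric, including its equality case. Earlier proofs settle that case by the classification of Einstein critical metrics, which rests on volume comparison. We replace the classification by counting one fibre of the exponential map. The proof has no division into cases.
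\end{abstract}

\maketitle

\section{Introduction}

A classical way to single out metrics on a compact manifold is to look for stationary points of a geometric functional. Miao and Tam \cite{MT1} did this for the volume, among metrics with a given constant scalar curvature and a given boundary metric. Their Euler-Lagrange equation leads to the following notion. As in \cite[Section 3]{BDRR}, the underlying manifold is always connected.

\begin{definition}
Let $(M^n,\,g),$ $n\geq3,$ be a compact, connected Riemannian manifold with nonempty smooth boundary, and let $f\in C^\infty(M).$ We call $(M^n,\,g,\,f)$ a Miao-Tam critical metric if $f^{-1}(0)=\partial M$ and
\begin{equation}\label{eqMT}
-(\Delta f)g+\nabla^2f-fRic=g.
\end{equation}
\end{definition}

\begin{example}[\cite{MT1}]
Let $t$ be the distance to the centre of a geodesic ball of radius $r.$ The ball is a critical metric with $f=\frac14(r^2-t^2)$ in $\mathbb{R}^3,$ and with $f=\frac12\big(\frac{\cos t}{\cos r}-1\big)$ in the unit sphere $\mathbb{S}^3,$ provided $r\in(0,\pi)\setminus\{\frac\pi2\}.$ For balls larger than a hemisphere $f$ is negative inside, so both signs of $f$ occur.
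\end{example}

Miao and Tam also showed that geodesic balls are the only Einstein examples. We quote their result only for comparison.

\begin{theorem}[Miao-Tam, \cite{MT2}]\label{thmMT}
Every Einstein Miao-Tam critical metric is isometric to a geodesic ball in $\mathbb{R}^n,$ $\mathbb{H}^n$ or $\mathbb{S}^n.$
\end{theorem}

Here and below, space forms are taken up to scale. For static three-manifolds, where the right-hand side of (\ref{eqMT}) is zero, Boucher, Gibbons and Horowitz \cite{BGH} and Shen \cite{Shen} found a sharp upper bound for the area of a connected boundary. Our subject is its counterpart for critical metrics, Theorem 2 of \cite{BDRR}.

\begin{theorem}[Batista-Di\'ogenes-Ranieri-Ribeiro, \cite{BDRR}]\label{thmMain}
Suppose that $(M^3,\,g,\,f)$ is an oriented Miao-Tam critical metric whose boundary is connected and whose scalar curvature $R$ is nonnegative. Then $C(R)=\frac R6+\frac1{4|\nabla f|^2}$ is constant on $\partial M,$ the boundary is a $2$-sphere, and
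\begin{equation}\label{eqMain}
|\partial M|\leq\frac{4\pi}{C(R)}.
\end{equation}
Equality occurs exactly when $(M^3,\,g)$ is isometric to a geodesic ball in $\mathbb{R}^3$ or $\mathbb{S}^3.$
\end{theorem}

The proofs known to us have two parts. The first is an integral identity for the traceless Ricci tensor. It appears for $R=0$ in the work of Corvino, Eichmair and Miao \cite[Proposition 2.5]{CEM} and in general in \cite{BDRR}. Barbosa, de Lima and Freitas \cite{BLF} derived it from the Pohozaev-Schoen identity, and Baltazar, Batista and Ribeiro \cite{BBR} from an identity of Robinson-Shen type. We keep this part and claim no new idea in it. We only shorten it, by working with the signed normal derivative of $f.$

The second part is the equality case, for which all four papers invoke Theorem \ref{thmMT}. The proof of that theorem in \cite[Section 2]{MT2} separates the signs of the curvature. It shows that $M$ is a metric ball, that the radial geodesics minimize, and that the exponential map is a diffeomorphism. It then computes the mean curvatures and areas of the geodesic spheres, and identifies the metric through the equality case of Bishop's volume comparison theorem.

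Our simplification is that these steps can be dropped. An Einstein three-manifold has constant curvature, so its local geometry is known from the start. The exponential map at an extremum $p$ of $f$ turns out to be a local isometry from a model ball to $M,$ and hence a covering. It is then enough to look at one fibre, and the values of $f$ show that the fibre over $p$ is a single point.

The two devices combined here are classical. Solving the Hessian equation along the geodesics from a critical point is Obata's idea \cite{Obata}; for versions with boundary see \cite{Reilly}, \cite[Lemma 2.1]{MT2} and \cite[Lemma 6]{FR}. The covering step is borrowed from the usual proof of the classification of space forms \cite[Chapter 8]{dC}. A close relative of our argument is that of Wu and Ye \cite{WY} for complete manifolds. They also compute the pulled-back metric first, and then obtain injectivity from the gradient flow.

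\section{Preliminaries}

We write $\ric=Ric-\frac R3g$ and $k=\frac R6,$ and we let $\nu$ be the outward unit normal of $\partial M.$ Besides the divergence theorem, the Gauss equation and the Gauss-Bonnet theorem, we use the following textbook facts.

\begin{enumerate}
\item[(a)] $\dv Ric=\frac12dR$ and $\dv\nabla^2f=d\Delta f+Ric(\nabla f,\cdot).$

\item[(b)] In dimension three, the plane orthogonal to a unit vector $e$ has sectional curvature $\frac R2-Ric(e,e)=k-\ric(e,e).$

\item[(c)] If $g$ has constant sectional curvature $k,$ then in polar coordinates on $T_pM$
$$\exp_p^*g=dt^2+s(t)^2g_{\mathbb{S}^2},\quad\text{where}\quad s''+ks=0,\quad s(0)=0,\quad s'(0)=1.$$
If $s$ has no zero in $(0,r],$ this metric makes $\{t\leq r\}$ a geodesic ball of the simply connected space form of curvature $k.$

\item[(d)] A local diffeomorphism between compact, connected manifolds with boundary is a covering map. In particular, all its fibres have the same cardinality.
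\end{enumerate}

The first lemma collects known consequences of (\ref{eqMT}); compare \cite[Theorem 7]{MT1}.

\begin{lemma}\label{lem1}
Let $(M^3,\,g,\,f)$ be a Miao-Tam critical metric with connected boundary. Then $R$ is constant and
\begin{equation}\label{eqHess}
\nabla^2f=f\ric-\Big(kf+\frac12\Big)g.
\end{equation}
Moreover, $\lambda=\partial_\nu f$ is a nonzero constant, so that $C(R)=k+\frac1{4\lambda^2}$ is constant, and the Gaussian curvature of $\partial M$ is
\begin{equation}\label{eqK}
K=C(R)-\ric(\nu,\nu).
\end{equation}
\end{lemma}

\begin{proof}
By (a), the divergence of (\ref{eqMT}) is $-\frac12f\,dR=0.$ As $f$ has no interior zero, $R$ is constant. The trace of (\ref{eqMT}) gives $\Delta f=-\frac12(Rf+3),$ and substituting this back gives (\ref{eqHess}).

On $\partial M$ we have $f=0$ and $\nabla f=\lambda\nu.$ For $X$ tangent to $\partial M,$ equation (\ref{eqHess}) therefore reads
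$$X(\lambda)\,\nu+\lambda\nabla_X\nu=-\frac12X.$$
The normal part shows that $\lambda$ is constant. The tangential part shows that $\lambda\neq0$ and that both principal curvatures equal $-\frac1{2\lambda}.$ Now (\ref{eqK}) is the Gauss equation combined with (b).
\end{proof}

\section{Key Lemmas}

In this section $(M^3,\,g,\,f)$ is as in Lemma \ref{lem1}. We assume nothing about the sign of $f$ or of $R.$ We begin with the integral identity of \cite{CEM,BDRR}.

\begin{lemma}\label{lem2}
We have
\begin{equation}\label{eqId}
2\pi\chi(\partial M)=C(R)\,|\partial M|+\frac1{|\lambda|}\int_M|f|\,|\ric|^2dM.
\end{equation}
\end{lemma}

\begin{proof}
Since $R$ is constant, (a) gives $\dv\ric=0.$ Hence, by (\ref{eqHess}),
$$\dv\big(\ric(\nabla f)\big)=\langle\ric,\nabla^2f\rangle=f|\ric|^2.$$
The divergence theorem, (\ref{eqK}) and the Gauss-Bonnet theorem yield
$$\int_Mf|\ric|^2dM=\lambda\int_{\partial M}\ric(\nu,\nu)\,dS=\lambda\big(C(R)|\partial M|-2\pi\chi(\partial M)\big).$$
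On the connected interior of $M$ the function $f$ has a fixed sign, opposite to that of its outward derivative $\lambda.$ Thus $f/\lambda=-|f|/|\lambda|,$ and we divide by $\lambda.$
\end{proof}

The next lemma takes the place of Theorem \ref{thmMT}.

\begin{lemma}\label{lem3}
If $\ric=0,$ then $(M^3,\,g)$ is isometric to a geodesic ball in the simply connected space form of curvature $k.$
\end{lemma}

\begin{proof}
Let $p$ be a maximum point of $|f|.$ It is interior, so $\nabla f(p)=0.$ Put $r=\operatorname{dist}(p,\partial M).$ As $M$ is compact, $\exp_p$ is defined on the closed ball $B\subset T_pM$ of radius $r,$ and it maps the interior of $B$ into the interior of $M.$ Restricting (\ref{eqHess}) to the geodesics from $p,$ we get
\begin{equation}\label{eqRad}
f(\exp_px)=u(|x|)\quad\text{for all }x\in B,
\end{equation}
where $u:\mathbb{R}\to\mathbb{R}$ solves $u''+ku=-\frac12$ with $u(0)=f(p)$ and $u'(0)=0.$

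We claim that $u'$ has no zero in $(0,r].$ A shortest unit-speed geodesic from $p$ to $\partial M$ arrives with velocity $\nu,$ so $u(r)=0$ and $u'(r)=\lambda\neq0.$ Suppose that $u'(\tau)=0$ for some $\tau\in(0,r).$ Uniqueness for the differential equation gives $u(-t)=u(t)=u(2\tau-t),$ so $u$ takes all its values on $[0,\tau].$ In particular it vanishes somewhere on $[0,\tau].$ By (\ref{eqRad}), $f$ then has an interior zero, and this contradiction proves the claim.

By (b), $g$ has constant sectional curvature $k.$ Differentiating the equation for $u$ shows that $u'=u''(0)\,s,$ so $s$ has no zero in $(0,r].$ By (c), $(B,\,\exp_p^*g)$ is a geodesic ball of the space form, and $d\exp_p$ is invertible on $B.$ Moreover, (\ref{eqRad}) shows that $\exp_p$ maps $\partial B$ into $f^{-1}(0)=\partial M.$ Hence $\exp_p:B\to M$ is a local diffeomorphism of manifolds with boundary, and by (d) it is a covering.

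Finally, if $\exp_px=p,$ then $u(|x|)=u(0).$ Since $u$ is strictly monotone on $[0,r],$ this forces $x=0.$ So the covering has one sheet, and it is an isometry from $(B,\,\exp_p^*g)$ onto $(M,\,g).$
\end{proof}

\section{Proof of the main result}

\subsection{Proof of Theorem \ref{thmMain}}

\begin{proof}
By Lemma \ref{lem1}, $C(R)$ is constant, and it is positive because $R\geq0.$ Then (\ref{eqId}) gives $\chi(\partial M)>0,$ so the closed, connected, oriented surface $\partial M$ is a $2$-sphere. The left-hand side of (\ref{eqId}) is therefore $4\pi,$ which proves (\ref{eqMain}).

As $f$ has no interior zero, (\ref{eqId}) also shows that equality holds if and only if $\ric=0.$ Geodesic balls in $\mathbb{R}^3$ and $\mathbb{S}^3$ satisfy this condition. Conversely, if $\ric=0,$ then $M$ is such a ball by Lemma \ref{lem3}, since $k\geq0.$
\end{proof}

\begin{remark}
Orientability can be omitted. The lemmas do not use it, and $\chi(\partial M)=2\chi(M)$ is even, so $\chi(\partial M)>0$ still forces $\partial M$ to be a sphere. The same proof also applies when $R<0$ and $C(R)>0,$ with balls of $\mathbb{H}^3$ in the equality case. This recovers the extension obtained in \cite{BLF}.
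\end{remark}

\end{document}
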